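\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\N}{\mathfrak{N}}
\newcommand{\G}{\Gamma}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\ra}{\rightarrow}
\newcommand{\ep}{\varepsilon}

\title{A cohomological criterion for the equivariant Nash--Tognoli theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
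\begin{abstract}
Let $G$ be a finite group. The strong algebraic realization conjecture asks that every closed smooth $G$-manifold, together with any finite collection of $G$-vector bundles, have a nonsingular real algebraic model. We determine, in cohomological terms, the groups for which this is true. It holds for $G$ if and only if, for every subgroup $W$, the $N_G(W)/W$-equivariant mod $2$ cohomology of the $W$-fixed loci in products of Grassmannians consists of algebraic classes. Using this criterion, we prove the conjecture for all finite subgroups of $\SU(2)$ and $\SO(3)$, and in particular for all dihedral and generalized quaternion groups.
\end{abstract}
\maketitle

\section{Algebraic models and algebraic classes}

Throughout, a \emph{variety} is a smooth quasi-projective scheme over $\R$, possibly disconnected. Representations are real and finite-dimensional, and homology and cohomology have coefficients in $\F_2$. For a representation $V$ of a finite group $G$, we write $\Gr(V)$ for the disjoint union of the Grassmannians $\Gr_j(V)$. A finite product of varieties $\Gr(V)$, possibly the empty product, is called a \emph{Grassmann $G$-variety}.

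\begin{dfn}
Let $M$ be a closed smooth $G$-manifold, $Z$ a projective $G$-variety, and $f:M\ra Z(\R)$ an equivariant map. The pair $(M,f)$ is \emph{algebraically realized} if there are a projective $G$-variety $X$, an equivariant morphism $h:X\ra Z$, and an equivariant diffeomorphism $X(\R)\simeq M$ under which $h$ is equivariantly homotopic to $f$. We say that $G$ has the \emph{realization property} if this is so for all $(M,f)$ whenever $Z$ is a Grassmann $G$-variety.
\end{dfn}

Every $G$-vector bundle on $M$ is classified by a map to some $\Gr(V)(\R)$. The realization property is therefore the assertion, for the group $G$, of the \emph{strong algebraic realization conjecture} \cite{DMS94}. Taking $Z$ to be a point gives the conjecture without bundles \cite{DMP89,DM95}.

Those papers use nonsingular invariant algebraic subsets of representations, and entire rational maps between them. For compact manifolds the two languages agree. In one direction, real projective space embeds in a representation by orthogonal projectors. In the other, one compactifies and applies equivariant resolution \cite{Kol07} away from the real locus. This creates no new real points, because the old real locus is both compact and dense in the new one. \\

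Let a finite group $\G$ act on a variety $Z$. Choose an invariant open subset $U$ of a representation on which $\G$ acts freely and whose complement has codimension greater than $k+1$. Then $\CH^k_\G(Z)=\CH^k((Z\times U)/\G)$ \cite{EG98}. The space $(Z(\R)\times U(\R))/\G$ is open and closed in the real locus of $(Z\times U)/\G$, so the Borel--Haefliger class \cite{BH61}, \cite[\S 1.6]{BW20} gives a map
$$\cl:\CH^k_\G(Z)\ra H^k_\G(Z(\R)).$$

\begin{dfn}
The classes in the image of $\cl$ are \emph{algebraic}. The $\G$-variety $Z$ \emph{has algebraic cohomology} if $\cl$ is onto in every degree.
\end{dfn}

The map $\cl$ respects pull-backs, products and proper push-forwards, and it takes Chern classes to Stiefel--Whitney classes. We will use three consequences.
\begin{enumerate}
\item[(C1)] If $Z$ has algebraic cohomology for a Sylow $2$-subgroup of $\G$, then it does for $\G$, by transfer. An induced variety $\G\times_{\G_0}Z_0$ has algebraic cohomology if and only if the $\G_0$-variety $Z_0$ does.
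\item[(C2)] Suppose $Z$ is filtered by invariant closed subschemes whose successive differences are equivariant affine bundles over varieties with algebraic cohomology. Then $Z$ has algebraic cohomology. To see this, compare the localization sequences for Chow groups and Borel--Moore homology; cycles extend from open subsets by taking closures.
\item[(C3)] Let $Z\ra Y$ be an equivariant smooth projective morphism, where $Y$ has algebraic cohomology. If some algebraic classes on $Z$ restrict to a basis of the cohomology of each real fiber, then $Z$ has algebraic cohomology, by the Leray--Hirsch theorem.
\end{enumerate}

\section{Reductions}

For a pair $(Y,A)$ of $\G$-spaces, let $\N^\G_n(Y,A)$ be the unoriented bordism group of equivariant maps $(X,\partial X)\ra(Y,A)$ from compact smooth $n$-dimensional $\G$-manifolds, with no condition on stabilizers. These groups form an equivariant homology theory \cite{CF64,St70}. A class in $\N^\G_n(Z(\R))$ is \emph{algebraic} if it comes from an equivariant morphism of projective varieties $X\ra Z$.

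We rely on the following theorem of Dovermann, Masuda and Suh \cite[Th.~C]{DMS94}: a pair $(M,f)$ is algebraically realized if and only if its equivariant bordism class is algebraic.

\emph{So $G$ has the realization property exactly when $\N^G_*(B(\R))$ consists of algebraic classes for every Grassmann $G$-variety $B$.}

Certain classes can be handled by induction.

\begin{dfn}
A map $g:(X,\partial X)\ra(Y,A)$ as above is \emph{degenerate} in either of the following cases.
\begin{enumerate}
\item[(a)] No point of $X$ has trivial stabilizer.
\item[(b)] The map $g$ is the composite of a projection $X\ra F$ and an equivariant map $(F,\partial F)\ra(Y,A)$. Here either $X=\PP(E)$ for a $\G$-vector bundle $E$ of rank at least $2$ on $F$, or $X=K\times F$ for a closed manifold $K$ of positive dimension with trivial action.
\end{enumerate}
\end{dfn}

Inducing from a subgroup preserves degeneracy, and it preserves algebraic classes. For a subgroup $W\subset G$, the fixed scheme $B^W$ is a projective variety on which $N_G(W)/W$ acts.

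\begin{proposition}\label{weyl}
Suppose that, for every subgroup $W\subset G$ and every Grassmann $G$-variety $B$, the group $\N_*^{N_G(W)/W}(B^W(\R))$ is generated by algebraic classes and degenerate classes. Then $G$ has the realization property.
\end{proposition}

\begin{proof}
We show that the class of $M\ra B(\R)$ is algebraic, for all $B$ at once. We use induction on $n=\dim M$ and, for fixed $n$, descending induction on the least order of a stabilizer.

We may assume that $G$ permutes the components of $M$ transitively. Let $W$ be the subgroup that fixes one chosen component pointwise. It is a stabilizer of least order. We have $M=G\times_{N_G(W)}M'$, where $W$ acts trivially on $M'$, and so $M'$ maps to $B^W(\R)$. Write the class of $M'$ as a sum of algebraic and degenerate classes, and induce each term to $G$.

A term of type (a) becomes a manifold whose stabilizers all have order greater than $|W|$, so its class is algebraic. A term of type (b) remains of type (b), with $\dim F<n$. For $K\times F$, we use the inductive hypothesis and the Nash--Tognoli theorem for $K$. For $\PP(E)$, we apply the inductive hypothesis to the map $F\ra(B\times\Gr(V))(\R)$ that also classifies $E$, and then projectivize the tautological bundle.
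\end{proof}

The next step removes the elements of odd order.

\begin{proposition}\label{sylow}
Let $P$ be a Sylow $2$-subgroup of $\G$. Every class in $\N^\G_n(Y)$ is a sum of degenerate classes and a class $\G\times_PM\ra Y$ induced from an equivariant map $M\ra Y$, where $M$ is a closed $\G$-manifold.
\end{proposition}

\begin{proof}
Start with a representative $M$, and discard the components that have no point with trivial stabilizer. For $x\in M$, let $O_x$ be the subgroup generated by the elements of odd order in the stabilizer of $x$. If some $O_x$ is nontrivial, choose one, $O$, of maximal order. By maximality, distinct conjugates of $O$ have disjoint fixed sets. The union $F$ of these sets is an invariant submanifold of positive codimension, with normal bundle $\nu$.

Consider the disc bundle of $\nu$, the closure of its complement in $M$, and the mapping cylinder of $S(\nu)\ra\PP(\nu)$. Gluing these in pairs along $S(\nu)$ gives $M$, the bundle $\PP(\nu\oplus1)$, and the real blow-up of $M$ along $F$. Hence $M$ is bordant over $Y$ to the blow-up plus a degenerate class. The group $O$ has no invariant line in a normal space to $M^O$, since it has no nontrivial real character. It therefore has no fixed point on the blow-up. After finitely many steps, all stabilizers on $M$ are $2$-groups.

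It remains to show that $M$ is then bordant over itself to $\G\times_PM=(\G/P)\times M$. Let $T$ be the disjoint union of $\G/P$ and a point, and let $t$ be the endomorphism $X\mapsto T\times X$ of $\N^\G_*(M)$. We claim that $t=0$.

If a $\G$-manifold has a free involution commuting with $\G$ and with the reference map, then it bounds a mapping cylinder. Applying this to the complement of the diagonal in $T\times T$ gives $t^2=t$. Next, triangulate $M$ equivariantly \cite{I78}, and let $Q$ be the stabilizer of a cell. Since $Q$ is a $2$-group and $|T|$ is even, $T$ has a free involution commuting with $Q$. Indeed, the $Q$-fixed points can be paired off, and every other orbit $Q/Q'$ has the nontrivial $2$-group $N_Q(Q')/Q'$ acting freely on it. So $t$ vanishes on the relative bordism of each pair of consecutive skeleta. Thus $t$ is nilpotent as well as idempotent, and $t=0$.
\end{proof}

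\emph{We are left to understand bordism groups of actions of $2$-groups, modulo degenerate classes.}

\section{Known results on algebraic realization}

For the trivial group, the realization property goes back to Nash and Tognoli \cite{T73}, and to Akbulut--King and Benedetti--Tognoli for bundles. In that case the bordism of $Z(\R)$ is algebraic if and only if its homology is; see \cite{AK92}. Theorem \ref{main} below is modeled on this fact.

The equivariant problem was posed by Dovermann, Masuda and Petrie \cite{DMP89}. The realization property is known for the product of a group of odd order and an elementary abelian $2$-group \cite{DM95,DMS94}. It is also known for $A_4$, for $A_5$, and for groups with cyclic Sylow $2$-subgroups \cite{DFG21}. Semifree actions are realized in \cite{DM95}. We know of no earlier result covering all actions of a group with nonabelian Sylow $2$-subgroups, even the two of order $8$, and of no earlier necessary and sufficient condition on $G$.

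Several of our tools are standard in this subject. The simplification of actions by blowing up is due to Wasserman \cite{W97}. Blow-ups and passage to Sylow subgroups, as in Proposition \ref{sylow}, occur in the work of Dovermann and his coauthors. The bordism between an involution and a projective bundle over its fixed set is due to Conner and Floyd \cite{CF64}. On the algebraic side, Haution \cite{H26} has shown that the representation theory of a $p$-group restricts its actions on varieties. The example after Corollary \ref{two} is in that spirit.

\section{The criterion}

\begin{theorem}\label{main}
For a finite group $G$, the following are equivalent.
\begin{enumerate}
\item[(i)] $G$ has the realization property.
\item[(ii)] For every subgroup $W\subset G$ and every Grassmann $G$-variety $B$, the $N_G(W)/W$-variety $B^W$ has algebraic cohomology.
\end{enumerate}
\end{theorem}

Both implications rest on a computation of bordism modulo degenerate classes. Let $P$ be a finite $2$-group and $(Y,A)$ a pair of finite simplicial $P$-complexes, subdivided as often as needed. Let $Y^s$ be the subcomplex of points with nontrivial stabilizer. The action is free off $Y^s$, so excision and the fundamental class give a map
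\begin{align*}
\varphi:\N^P_n(Y,A)\ra\N^P_n(Y,A\cup Y^s)&\simeq\N_n\big(Y/P,(A\cup Y^s)/P\big)\\
&\ra H_n\big(Y/P,(A\cup Y^s)/P\big).
\end{align*}

\begin{proposition}\label{phi}
The map $\varphi$ is onto, and every element of its kernel is a sum of degenerate classes.
\end{proposition}

\begin{proof}
We use induction on $|P|$. For $P=1$, unoriented bordism is a free module over the bordism ring $\N_*$, and its quotient by $\N_{>0}$ is homology \cite{CF64}. This gives both assertions.

Otherwise, let $\zeta$ be a central involution of $P$. Put $A'=A\cup Y^\zeta$, and use bars for quotients by $\zeta$. Since $\zeta$ acts freely off $A'$, we have an exact sequence
\begin{equation}\label{seq}
\N^P_n(Y^\zeta,A^\zeta)\ra\N_n^P(Y,A)\overset{\pi}{\ra}\N^P_n(Y,A')\simeq\N_n^{\bar P}(\bar Y,\bar A').
\end{equation}
A point outside $Y^\zeta$ and its image in $\bar Y$ have isomorphic stabilizers. Hence $\varphi$ is the composite of $\pi$ with the map $\varphi$ for $\bar P$ and $(\bar Y,\bar A')$. By induction, it suffices to prove two claims.

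\emph{The first group in \eqref{seq} is generated by degenerate classes.} Take a map $g:(X,\partial X)\ra(Y^\zeta,A^\zeta)$, so that $g\circ\zeta=g$. The components of $X$ fixed pointwise by $\zeta$ are of type (a), and we discard them. Let $\nu$ be the normal bundle of $X^\zeta$. Remove an open tubular neighborhood of $X^\zeta\times\{0\}$ from $X\times[-1,1]$, and divide by the free involution $(\zeta,-1)$. The map $g$ descends to the quotient. We obtain a bordism from $X$ to $\PP(\nu\oplus1)\ra X^\zeta\ra Y^\zeta$, which is a union of manifolds of type (b).

\emph{The map $\pi$ is onto, and degenerate classes have degenerate lifts.} Take $g:(X,\partial X)\ra(\bar Y,\bar A')$. Choose an invariant regular neighborhood $T$ of $Y^\zeta$ in $Y$. Choose also an equivariant self-map $r$ of $(Y,A)$, homotopic to the identity relative to $Y^\zeta$, with $r(T)\subset Y^\zeta$. Cut $X$ along a regular level of a smooth invariant function approximating the distance from $g(x)$ to $Y^\zeta$. This gives an invariant piece $X_0\subset X$, with corners, such that $g(X_0)$ misses $Y^\zeta$ and $g$ maps the closure of $X\setminus X_0$ into $\bar T$.

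Pull back the double cover $Y\setminus Y^\zeta\ra\bar Y\setminus Y^\zeta$ to $X_0$, and compose with $r$. We get a $P$-manifold $X_1\ra Y$ on which $\zeta$ acts freely. Its boundary consists of a face mapping to $A$ and a face $\partial_1$, coming from the cut, which maps to $Y^\zeta$. On $\partial_1$ the map is $\zeta$-invariant, so it extends over the mapping cylinder of $\partial_1\ra\partial_1/\zeta$. Attaching this cylinder gives a manifold $X_2$ over $(Y,A)$ with $\pi[X_2]=[X]$.

If $X$ is of type (a), then so is $X_2$. If $X\ra F$ is of type (b), we apply the construction to $F$ instead. The resulting manifold $F_2$ projects to $F_0\subset F$, and the pull-back of $X\ra F$ to $F_2$ is a lift of type (b).
\end{proof}

When $Y$ is a closed manifold of dimension $d$ and $A$ is empty, Poincar\'e duality identifies the target of $\varphi$ with $H^{d-n}_P(Y\setminus Y^s)$. For $f:M\ra Y$, the class $\varphi[M]$ is then the restriction of the Gysin class $f_*(1)\in H_P^{d-n}(Y)$.

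We now prove that (ii) implies (i). Put $\G=N_G(W)/W$ and $Z=B^W$, and let $P\subset\G$ be a Sylow $2$-subgroup. We may work with one $\G$-orbit of components of $Z$ at a time. By Propositions \ref{weyl} and \ref{sylow}, it is enough to consider a $\G$-equivariant map $f:M\ra Z(\R)$ with $\dim M=n$, and to show that its class in $\N^P_n(Z(\R))$ is a sum of algebraic and degenerate classes.

By (ii), the class $f_*(1)$ is algebraic for $\G$, hence for $P$. Let $Z^\circ\subset Z$ be the open subscheme where $P$ acts freely. Then $\varphi[M]$ is the class of an algebraic cycle on $Z^\circ/P$. It is thus a sum of classes of $P$-invariant reduced closed subschemes of $Z^\circ$ of pure dimension $n$. Take their closures in $Z$ and resolve them equivariantly. We get a projective $P$-variety $X\ra Z$ with $\varphi[X(\R)]=\varphi[M]$. By Proposition \ref{phi}, the difference $[M]-[X(\R)]$ is a sum of degenerate classes, as required.

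For the converse, assume (i). Keep $\G$ and $P$ as above, let $Z$ be a $\G$-orbit of components of $B^W$, and let $c\in H^k_\G(Z(\R))$. Put $V=(\R[G]^m)^W$ with $m>k+1$. The complement of the locus $U\subset V$ where $\G$ acts freely has codimension greater than $k+1$. The variety $Z'=Z\times\PP(V\oplus1)$ is a union of components of $(B')^W$, where $B'=B\times\Gr(\R[G]^m\oplus1)$. Put $n=\dim Z'-k$.

Since $\varphi$ is onto, there is a closed $n$-dimensional $P$-manifold over $Z'(\R)$ whose Gysin class agrees with the pull-back of $c$ where $P$ acts freely. Induce it to $\G$. We get $f:M\ra Z'(\R)$ such that
\begin{equation}\label{gysin}
f_*(1)=[\G:P]\,c=c\qquad\text{on }Z(\R)\times U(\R).
\end{equation}
Components of $M$ with no point of trivial stabilizer do not map into this set, so we may discard them.

By (i), the $G$-manifold $G\times_{N_G(W)}M$ is bordant over $B'(\R)$ to the real locus of a projective $G$-variety $X\ra B'$. The generic stabilizers of $G\times_{N_G(W)}M$ are the conjugates of $W$, so the $n$-dimensional part of its $W$-fixed set is exactly $M$. Now take $W$-fixed points in the bordism. This shows that $M$ is $\G$-bordant over $Z'(\R)$ to the real locus of the $n$-dimensional part of $X^W$ lying over $Z'$. Hence $f_*(1)$ is algebraic, and so is its restriction to $Z\times V$. By \eqref{gysin} and the choice of $m$, that restriction is $c$ under the identification $H^k_\G(Z(\R)\times V)=H^k_\G(Z(\R))$. The theorem is proved. \\

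Already the case where $W=1$ and $B$ is a point carries information.

\begin{corollary}\label{two}
If $G$ has the realization property, then every class in $H^*(BG)$ is algebraic. In particular, every class in $H^2(BG)$ is a polynomial in Stiefel--Whitney classes of representations.
\end{corollary}

\begin{proof}
Only the last assertion needs proof. On a smooth variety, $\CH^2$ is generated by second Chern classes of elements of $K_0$ \cite[Ex.~15.3.6]{F98}. For $U$ open in a representation and acted on freely, $K_0(U/G)$ is generated by representations of $G$.
\end{proof}

So condition (ii) is not automatic. For example, let
$$G=\langle x,y\mid x^4=y^8=1,\ xyx^{-1}=y^5\rangle.$$
In a representation where $y^4=-1$, the central element $y^2$ is a complex structure for which $x$ and $y$ are anticommuting complex linear maps. The real dimension is then divisible by $4$. It follows that $w_1$ and $w_2$ of every representation vanish on $\langle y^4\rangle$. But replacing the relation $y^8=1$ by $y^{16}=1$ defines a central extension of $G$ whose class does not vanish there.

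\section{Realization for finite subgroups of $\SU(2)$ and $\SO(3)$}

\begin{theorem}\label{su}
Every finite subgroup $G$ of $\SU(2)$ or of $\SO(3)$ has the realization property. In particular, every closed smooth $G$-manifold is equivariantly diffeomorphic to a nonsingular real algebraic $G$-variety.
\end{theorem}

The realization property passes to quotient groups, so we may assume $G\subset\SU(2)$.

We first collect four ways of producing algebraic cohomology. Let $H$ be any finite group, $W$ a normal subgroup, and $\G=H/W$. For an $H$-vector bundle $E$ on a $\G$-variety $Y$, let $\Gr^W(E)\ra Y$ be the variety of $W$-stable subspaces of the fibers of $E$. We ignore components without real points. For a representation $V$, the components of $\Gr^W(V)$ then correspond to the isomorphism classes of $W$-submodules of $V$.

\begin{proposition}\label{tools}
Let $Y$ be a projective $\G$-variety.
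\begin{enumerate}
\item Let $E'\subset E$ be an $H$-subbundle. If $\Gr^W(E')\times_Y\Gr^W(E/E')$ has algebraic cohomology, then so does $\Gr^W(E)$. For a fixed rank, only pairs of subspaces of that total rank are involved.
\item Let $\sigma$ be a simple $\R W$-module. Suppose the real fibers of $E$ are multiples of $\sigma$, and $Y$ carries an $H$-vector bundle $L$ whose real fibers are isomorphic to $\sigma$. If $Y$ has algebraic cohomology, then so does $\Gr^W(E)$.
\item Let $V$ and $V'$ be representations of $H$ that are isomorphic as $W$-modules. Let $Z\subset\Gr^W(V)$ and $Z'\subset\Gr^W(V')$ be corresponding $H$-stable components. If $Y\times Z$ has algebraic cohomology, then so does $Y\times Z'$.
\item Suppose $W$ acts on a representation $V\neq0$ of $H$ by a character $\psi$ of order $2$, and put $H'=H/\ker\psi$. Then
$$H^*_\G(\PP(V)(\R))=H^*(BH')/(w_{\dim V}(V)).$$
If $H^*(BH')$ is generated by Stiefel--Whitney classes of representations, then $\PP(V)$ has algebraic cohomology.
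\end{enumerate}
\end{proposition}

\begin{proof}
(1) Filter by the dimension of $S\cap E'$, as in \cite{K01}. On each stratum, the map $S\mapsto(S',S'')=(S\cap E',(S+E')/E')$ is a torsor under $\Hom_W(S'',E'/S')$. Apply (C2).

(2) Let $S$ be the tautological subbundle. A component of a real fiber of $\Gr^W(E)\ra Y$ is a Grassmannian over $\End_W(\sigma)$, which is $\R$, $\C$ or $\HH$. The $\G$-bundle $\Hom_W(L,S)$ restricts to its tautological bundle, whose Stiefel--Whitney classes generate its cohomology. Apply (C3).

(3) The space $\Hom_W(V,V')$ is a representation of $\G$. In $\Hom_W(V,V')\times Z\times Z'$, take the closure of the set of triples $(u,S,uS)$ with $u$ invertible. It defines an algebraic class $\delta\in H^*_\G(Z(\R)\times Z'(\R))$. After forgetting the action, $\delta$ is the class of the graph of an isomorphism. The correspondence $\delta$ therefore induces an isomorphism from the equivariant cohomology of $Y\times Z$ to that of $Y\times Z'$, as one sees by induction over the cells of $B\G$. This isomorphism takes algebraic classes to algebraic classes.

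(4) The $\G$-equivariant cohomology of $\PP(V)(\R)$ is the $H'$-equivariant cohomology of the sphere $S(V)$. The central subgroup $W/\ker\psi$ acts on $V$ by $-1$. Pull-back along the multiplication map $H'\times(W/\ker\psi)\ra H'$ is injective, and it takes $w_{\dim V}(V)$ to a monic polynomial over $H^*(BH')$. So $w_{\dim V}(V)$ is not a zero divisor; this is Duflot's argument \cite{D81}. The Gysin sequence gives the formula. Finally, for an irreducible representation $R$ of $H'$, one of $R$ and $R\otimes\mathcal O(-1)$ is a $\G$-bundle on $\PP(V)$, and its Stiefel--Whitney classes are the images of those of $R$.
\end{proof}

We also need two standard facts \cite[Ch.~IV]{AM04}. The cohomology of a cyclic, dihedral or generalized quaternion $2$-group is generated by Stiefel--Whitney classes of representations. For a dihedral $2$-group with faithful plane representation $R$, the cohomology is free over $\F_2[w_1(R),w_2(R)]$. We count the Klein four-group as dihedral.

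By Theorem \ref{main} and (C1), Theorem \ref{su} follows from the next statement.

\begin{proposition}
Let $H\subset\SU(2)$ be finite, and let $W$ be a normal subgroup such that $\G=H/W$ is a $2$-group. For any representations $V_1,\ldots,V_k$ of $H$, the $\G$-variety $\prod_i\Gr^W(V_i)$ has algebraic cohomology.
\end{proposition}

\begin{proof}
We use induction on $|H|$. By Proposition \ref{tools}(1), we may assume that the $V_i$ are irreducible. By (C1) and the inductive hypothesis, we need only treat an $H$-stable component $Z=\prod_iZ_i$. We drop the factors $Z_i$ that are points. If none remain, we are done, since $\G$ is cyclic, dihedral or quaternion. This covers the case $\G=1$. \\

\emph{Suppose $|\G|=2$.} Each $V_i$ has length at most $2$ over $W$. Since $Z_i$ is not a point, $V_i$ restricts to $\sigma_i\oplus\sigma_i$ with $\sigma_i$ simple, and $Z_i$ is the variety of simple submodules. Its real locus is the projective line over $\R$, $\C$ or $\HH$. So $Z_i$ is a quadric
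$$x_0^2=x_1^2+\cdots+x_{d_i+1}^2,\qquad d_i\in\{1,2,4\}.$$
The group $\G$ has no real fixed point on $Z_i$, because $V_i$ is irreducible. In suitable coordinates, it therefore acts by the antipodal involution $x_0\mapsto-x_0$.

Order the factors so that $d_1$ is least. The equivariant cohomology of $Z_1$ is that of $\R\PP^{d_1}$, which is generated by $w_1$ of the sign character. For $i>1$, the graph of an equivariant inclusion $Z_1\ra Z_i$ gives an algebraic class restricting to the top class of $Z_i(\R)$. So (C3) applies to each further factor. \\

From now on $|\G|\geq4$. The binary tetrahedral, octahedral and icosahedral groups have no such quotient. Hence $H$ is cyclic or binary dihedral, and $W$ is cyclic. If $|W|$ is even, let $\psi$ denote its character of order $2$.

\emph{Suppose $H$ is cyclic.} Each $Z_i$ is a line $\PP(V_i)$, where $W$ acts on $V_i$ trivially or by $\psi$. Part (2) of Proposition \ref{tools} removes the factors of the first kind. It also removes all but one of the second kind, with $L=\mathcal O(-1)$ pulled back from the factor that is kept. Part (4) handles that factor. \\

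\emph{Suppose $H$ is binary dihedral.} Write $H=\langle C,s\rangle$, where $C$ is cyclic and contains $W$, the element $s$ inverts $C$, and $z=s^2\in C$ has order $2$. Irreducible representations of $H$ have dimension $1$, $2$ or $4$. In dimension $4$ the space is $\HH$, on which $s$ acts by left multiplication by $j$, and $C$ acts by left multiplication through a non-real character $\chi$ with $\chi(z)=-1$. So each factor $Z_i$ has one of the following forms:
\begin{enumerate}
\item[($\alpha$)] $\PP(V_i)$, where $\dim V_i=2$ and $W$ acts by scalars;
\item[($\beta$)] $\Gr_l(V_i)$ with $1\leq l\leq3$, where $\dim V_i=4$ and $W$ acts by scalars;
\item[($\gamma$)] the variety of $C$-stable planes in $V_i$, where $\dim V_i=4$ and $W$ acts through a non-real character.
\end{enumerate}

A non-real character of $W$, viewed as a real plane, extends to a representation of $H$ unless $z\in W$ and the character is nontrivial on $z$. Indeed, extend it to a character of $C$ that is trivial on $z$, and let $s$ act by complex conjugation. Proposition \ref{tools}(2), with $L$ constant, removes the factors whose simple $W$-module extends to $H$. If $z\notin W$, then $|W|$ is odd and all factors are removed.

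So assume $z\in W$. Then $\G$ is dihedral, and $W$ acts by $\psi$ in all remaining factors of types ($\alpha$) and ($\beta$). Let $\ep$ denote the character of $\G$ with kernel $C/W$, and also its class in $H^1(B\G)$.

By the discussion of the case $|\G|=2$, applied to $H/C$, every factor of type ($\gamma$) is isomorphic to the same quadric surface $\Sigma$. Its real locus is the sphere $S(\ep^{\oplus3})$, with Euler class $\ep^3$. The class of the diagonal and (C3) show that we may keep at most one copy of $\Sigma$. Since $\ep$ is not a zero divisor in $H^*(B\G)$, the Gysin sequence shows that $\Sigma$ itself has algebraic cohomology. Two cases remain. \\

\emph{The case $\psi(z)=1$.} There are no factors of type ($\beta$). By part (2), we may keep just one factor $\PP(V)$ of type ($\alpha$), if there is any, and it has algebraic cohomology by part (4). The group $H'=H/\ker\psi$ is dihedral and acts faithfully on $V$. Therefore $\ep=w_1(V)$ is not a zero divisor in $H^*(BH')/(w_2(V))$. By the Gysin sequence, the equivariant cohomology of $\PP(V)\times\Sigma$ is pulled back from $\PP(V)$, so it is algebraic. \\

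\emph{The case $\psi(z)=-1$.} Now $H'=H/\ker\psi$ is a quaternion group of order at least $8$, and there are no factors of type ($\alpha$). By part (3), we may use a single faithful $4$-dimensional representation $V$ of $H'$ in all factors of type ($\beta$).

The variety $\PP(V)$ has algebraic cohomology by part (4). By part (2) with $L=\mathcal O(-1)$, so does every tower over $\PP(V)$ of Grassmann bundles of $H$-bundles on which $W$ acts by $\psi$. The same holds for the product of such a tower with $\Sigma$. For this we take $L=\mathcal O(-1)\otimes R'$, where $R'$ extends to $H$ the product of $\psi$ and the non-real character defining $\Sigma$. This settles every $Z$ with a factor $\PP(V)$ or $\Gr_3(V)\simeq\PP(V^*)$.

Next we treat $\Gr_2(V)$. We have $\Lambda^2V=\Lambda^+\oplus\Lambda^-$, where $\G$ acts trivially on $\Lambda^-$, and $\Lambda^+=\ep\oplus R$ for a faithful plane representation $R$ with determinant $\ep$. The real locus of the Pl\"ucker quadric is given by $|\omega^+|=|\omega^-|$. It is the sphere bundle of $\Lambda^+\otimes\mathcal O(1)$ over $\PP(\Lambda^-)(\R)=\R\PP^2$. Put $\lambda=w_1(\mathcal O(1))$. The Euler class lies in $H^*(B\G)[\lambda]/(\lambda^3)$ and is congruent to $w_1(R)w_2(R)$ modulo $\lambda$, so it is not a zero divisor. Hence the equivariant cohomology of $\Gr_2(V)$ is generated by $H^*(B\G)$ and the image of $\lambda$. That image is $w_1$ of the Pl\"ucker line bundle, so the cohomology is algebraic.

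It remains to consider $Y\times\Gr_2(V)^m$, where $Y$ is $\Gr_2(V)$ or $\Sigma$. We may regard $\Sigma$ as the variety of $C$-stable planes in $V$. In both cases, then, $Y$ carries a tautological $H$-subbundle $E'\subset V$ of rank $2$. We argue by induction on $m$, the case $m=0$ being done. Part (1), applied to the last factor, reduces us to $Y\times\Gr_2(V)^{m-1}$ and to
$$\big(\PP(E')\times_Y\PP(V/E')\big)\times\Gr_2(V)^{m-1}.$$
The latter is a tower of Grassmann bundles over $\PP(E')$, to which part (2) applies with $L=\mathcal O(-1)$. So it suffices to treat $\PP(E')$. If $Y=\Gr_2(V)$, the morphism $\PP(E')\ra\PP(V)$ is a projective bundle covered by part (2). If $Y=\Sigma$, it is a homeomorphism on real points, because each real line lies in a unique $C$-stable plane. Either way, $\PP(E')$ has algebraic cohomology.
\end{proof}

Theorem \ref{su} is now proved.

\end{document}
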